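\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip\noindent}

\title{\bf A single interpolation identity that yields the measure independent relations between values of Markov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The volume fractions in a two-phase material can be estimated from its response at one instant if the driving field is suitably designed. The design rests on a theorem of Mattei, Milton and Putinar: an explicit combination of $m$ values of the Markov function of any probability measure on $[-1,1]$ differs from $1$ by at most $2/(2d_{\min})^m$, where $d_{\min}$ is the least distance from the $m$ points to the interval. We prove this theorem, with the same coefficients and constant, by treating the integration variable as one more interpolation node. Lagrange's formula then writes $1$ as a sum of $m+1$ terms, of which $m$ give the required combination and the remaining one is the error. Applied to a classical weighted Chebyshev polynomial, the same identity gives the least possible error and removes the restriction $d_{\min}>1/2$.
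\end{abstract}

\section{Introduction}

When the phases of a composite have memory, its response at a given time depends both on the history of the loading and on the details of the microstructure. Mattei and Milton \cite{MM} observed that at special times the dependence on the microstructure can nearly reduce to a dependence on the volume fractions. Mattei, Milton and Putinar \cite{MMP} then showed how to produce this effect at a chosen time with finitely many frequencies. Their Theorem~1 supplies the amplitudes and an error bound.

The primary goal of this note is to simplify the proof of that theorem. The proof in \cite{MMP}, the only earlier one we know, is already elementary. It sets up an approximation problem, chooses an approximant, and recovers the amplitudes from it. In Section~\ref{main} the amplitudes and the error are read off together from one formula, and that section contains the whole proof. A secondary goal, pursued in Section~\ref{opt}, is to show that the same formula also settles the extremal problem that was posed, and then relaxed, in \cite{MMP}.

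\section{The approximation question for Markov functions}

Let $\mu$ be a Borel probability measure on $[-1,1]$, with Markov function
\begin{equation}
F_\mu(z)=\int_{-1}^1\frac{d\mu(\lambda)}{\lambda-z}.
\end{equation}
Given $m\geq1$ distinct complex points $z_1,\ldots,z_m$ outside $[-1,1]$, one wants constants $\alpha_1,\ldots,\alpha_m$ and a small $\epsilon_m$ for which
\begin{equation}\label{goal}
\sup_\mu\left|\sum_{k=1}^m\alpha_kF_\mu(z_k)-1\right|\leq\epsilon_m .
\end{equation}
We write
\begin{equation}
q(\lambda)=\prod_{k=1}^m(\lambda-z_k),\qquad
d(z)=\min_{\lambda\in[-1,1]}|\lambda-z|,\qquad
d_{\min}=\min_k d(z_k).
\end{equation}

The argument in \cite[Section 4]{MMP} has five stages:
\begin{enumerate}
\item an inf-sup problem over measures is reduced to point masses;
\item the sum $\sum_k\alpha_k/(\lambda-z_k)$ is rewritten as $p/q$ with an unknown polynomial $p$;
\item $p$ is chosen as the best approximation to $q$ of lower degree, so that $q-p$ is a normalized Chebyshev polynomial;
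\item the numerator and denominator of $(q-p)/q$ are estimated;
\item the $\alpha_k$ are recovered as the residues of $p/q$.
\end{enumerate}
The sequel \cite{MMP2} summarizes this argument and then turns to a continuum of frequencies, for which the residue theorem gives exact relations.

We keep the estimate in the fourth stage and replace the other four by one identity and an integration. That estimate and the choice of the Chebyshev polynomial are due to \cite{MMP}. The error function is necessarily theirs too, since the coefficients determine it, so the simplification lies in how it is reached. The identity is the classical Lagrange form of a divided difference \cite{dB}, a close relative of the partial fraction expansion, and we include its one-sentence proof.

\section{Relevance to materials with memory}

In the systems considered in \cite[Section 3]{MMP}, the input $\sum_k\beta_ke^{-i\omega_k(t-t_0)}$ produces at time $t_0$ the output
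\begin{equation}
v(t_0)=a_0\sum_{k=1}^m\beta_k\,c(\omega_k)F_\mu(z(\omega_k)).
\end{equation}
The functions $c$ and $z$ are known from the phases, $\mu$ encodes the unknown geometry, and $a_0>0$ determines the volume fraction. With $z_k=z(\omega_k)$ and $\beta_kc(\omega_k)=\alpha_k$, inequality \eqref{goal} says that the measurement $v(t_0)$ gives $a_0$ with relative error at most $\epsilon_m$, whatever the geometry.

\section{The short proof of the main theorem}\label{main}

The Chebyshev polynomials are defined by $T_0=1$, $T_1=x$ and $T_{m+1}=2xT_m-T_{m-1}$. By induction, $2^{1-m}T_m$ is monic of degree $m$ for $m\geq1$, and $T_m(\cos\theta)=\cos m\theta$. In particular $|T_m|\leq1$ on $[-1,1]$.

\head{Theorem 1 (Mattei, Milton and Putinar)}
{\it The constants
\begin{equation}\label{alpha}
\alpha_k=-\frac{T_m(z_k)}{2^{m-1}\prod_{j\neq k}(z_k-z_j)}
\end{equation}
satisfy \eqref{goal} with $\epsilon_m=2/(2d_{\min})^m$. Hence $\epsilon_m\to0$ exponentially as $m\to\infty$ if $d_{\min}$ stays above a fixed number greater than $1/2$. The points may depend on $m$.}

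\head{Proof}
If $N$ is a monic polynomial of degree $m$ and $x_0,\ldots,x_m$ are distinct complex numbers, then
\begin{equation}\label{lag}
\sum_{k=0}^m\frac{N(x_k)}{\prod_{j\neq k}(x_k-x_j)}=1 .
\end{equation}
Indeed, $\sum_kN(x_k)\prod_{j\neq k}\frac{x-x_j}{x_k-x_j}$ and $N(x)$ have degree at most $m$ and agree at $m+1$ points, so their coefficients of $x^m$ are equal.

Take $N=2^{1-m}T_m$ and $(x_0,x_1,\ldots,x_m)=(\lambda,z_1,\ldots,z_m)$, where $\lambda\in[-1,1]$. For $k\geq1$ the $k$th term of \eqref{lag} is $\alpha_k/(\lambda-z_k)$, so
\begin{equation}\label{point}
\left|1-\sum_{k=1}^m\frac{\alpha_k}{\lambda-z_k}\right|
=\frac{2^{1-m}|T_m(\lambda)|}{\prod_{j=1}^m|\lambda-z_j|}
\leq\frac{2}{(2d_{\min})^m}.
\end{equation}
Integrating against the probability measure $\mu$ gives \eqref{goal}. \hfill$\square$

\head{Remark 1}
The same substitution works for every monic $N$ of degree $m$. It shows that
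\begin{equation}\label{general}
\alpha_k=-\frac{N(z_k)}{\prod_{j\neq k}(z_k-z_j)}
\quad\text{implies}\quad
1-\sum_{k=1}^m\alpha_kF_\mu(z_k)=\int_{-1}^1\frac{N(\lambda)}{q(\lambda)}\,d\mu(\lambda).
\end{equation}

\head{Remark 2}
No hypothesis has been added to those of \cite{MMP}. Formula \eqref{alpha} presupposes distinct points, and the uniform lower bound on $d_{\min}$ is stated in the abstract of that paper.

For the coefficients \eqref{alpha} the estimate is sharp. If all the $z_k$ are real and greater than $1$, and $\mu$ is the point mass at $1$, the error \eqref{general} has modulus exactly $2/\prod_k(2d(z_k))$. This approaches $2/(2d_{\min})^m$ as the points cluster, and it is at least $2$ when they all lie in $(1,3/2]$.

\head{Remark 3}
Inequality \eqref{point} holds at every point of $[-1,1]$. By the spectral theorem it therefore gives
\[
\Big\|I-\sum_{k=1}^m\alpha_k(A-z_kI)^{-1}\Big\|\leq\frac{2}{(2d_{\min})^m}
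\]
for every self-adjoint operator $A$ with spectrum in $[-1,1]$. This is the form used in \cite{MMP} to find an inclusion from boundary measurements.

\section{Adapting the polynomial to the points}\label{opt}

This section is not needed for Theorem~1. By Remark~2, points close to the interval may call for a different $N$, and by \eqref{general} the best choice minimizes $\max_{[-1,1]}|N/q|$. The explicit solution of such weighted problems goes back to Chebyshev, Markov and Bernstein. See \cite[Appendix A]{Ach}, the survey \cite{Rub}, and \cite{BEZ} for the formulation with rational functions having real poles. We claim no novelty for the minimizer. Our point is that \eqref{lag} gives both the upper and the lower bound, for arbitrary complex points.

The function $\cosh$ is even, maps $\mathbb C$ onto $\mathbb C$, and maps the imaginary axis onto $[-1,1]$. So we can write
\begin{equation}
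z_k=\cosh(g_k+i\phi_k),\qquad g_k>0,\quad\phi_k\in\mathbb R,
\end{equation}
and we set $G=g_1+\cdots+g_m$.

\head{Theorem 2}
{\it For any distinct $z_1,\ldots,z_m$ outside $[-1,1]$,
\begin{equation}\label{sharp}
\min_{\alpha\in\mathbb C^m}\ \sup_\mu\left|\sum_{k=1}^m\alpha_kF_\mu(z_k)-1\right|
=\frac1{\cosh G}
<\frac{2}{\Big(d_{\min}+\sqrt{1+d_{\min}^2}\Big)^m}.
\end{equation}
The minimum is attained by the constants \eqref{general}, with $N$ given by \eqref{N} below. Thus any fixed positive lower bound on $d_{\min}$ ensures exponential convergence.}

\head{Proof}
For real $\theta$ put
\[
h_k(\theta)=\cosh(g_k+i\theta)-\cos\phi_k
=\cosh g_k\cos\theta-\cos\phi_k+i\sinh g_k\sin\theta .
\]
The expression
\begin{equation}\label{ivory}
|h_k(\theta)|^2=\sinh^2g_k+\cos^2\theta+\cos^2\phi_k-2\cosh g_k\cos\theta\cos\phi_k
\end{equation}
is symmetric in $\theta$ and $\phi_k$. Hence $|h_k(\theta)|=|z_k-\cos\theta|$, which is a case of Ivory's theorem on confocal conics. The product $H=h_1\cdots h_m$ therefore satisfies $|H(\theta)|=|q(\cos\theta)|$.

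Since $h_k(\theta)=\frac12e^{g_k}e^{i\theta}-\cos\phi_k+\frac12e^{-g_k}e^{-i\theta}$, we have $H(\theta)=\sum_{n=-m}^mc_ne^{in\theta}$ with real $c_n$ and $c_{\pm m}=2^{-m}e^{\pm G}$. Consequently
\begin{equation}\label{N}
N=\frac1{\cosh G}\sum_{n=-m}^mc_nT_{|n|}
\end{equation}
is monic of degree $m$, and $N(\cos\theta)=\operatorname{Re}H(\theta)/\cosh G$. Thus $|N/q|\leq1/\cosh G$ on $[-1,1]$, and by \eqref{general} the error is at most $1/\cosh G$.

For the lower bound we use the classical alternation argument of de la Vall\'ee Poussin. As $\theta$ runs from $0$ to $\pi$, each $h_k$ passes from the positive real axis to the negative real axis through the upper half plane. A continuous argument of $H$ therefore goes from $0$ to $m\pi$. For $j=0,\ldots,m$, let $\theta_j$ be the first point at which it equals $j\pi$, and let $x_j=\cos\theta_j$. Then $x_0>\cdots>x_m$, the product $D_j=\prod_{l\neq j}(x_j-x_l)$ has sign $(-1)^j$, and $N(x_j)=(-1)^j|q(x_j)|/\cosh G$. So \eqref{lag} reads
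\begin{equation}
\sum_{j=0}^m\left|\frac{q(x_j)}{D_j}\right|=\cosh G .
\end{equation}
For arbitrary $\alpha\in\mathbb C^m$ let $R(\lambda)=1-\sum_k\alpha_k/(\lambda-z_k)$. Then $qR$ is a monic polynomial of degree $m$, and \eqref{lag} gives
\begin{equation}
1=\left|\sum_{j=0}^m\frac{q(x_j)R(x_j)}{D_j}\right|\leq\cosh G\,\max_j|R(x_j)| .
\end{equation}
Hence the point mass at some $x_j$ produces an error of at least $1/\cosh G$.

Finally, \eqref{ivory} at $\theta=\phi_k$ shows that $d(z_k)\leq|z_k-\cos\phi_k|\leq\sinh g_k$. Therefore $e^{g_k}=\sinh g_k+\cosh g_k\geq d_{\min}+\sqrt{1+d_{\min}^2}$. Together with $1/\cosh G<2e^{-G}$, this gives the inequality in \eqref{sharp}. \hfill$\square$

\end{document}
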